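\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Late}{\operatorname{Late}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\paragraph}[1]{\vspace{.4cm}\noindent\textbf{#1.} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Write-Only Oblivious RAM with Optimal Doubly Logarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A write-only oblivious RAM stores an array of $N$ blocks on an untrusted server. It hides the sequence of accesses from an adversary who sees which cells are written, but not which cells are read. Such schemes are used for deniable storage and for private file synchronization.

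With a small client, the best known construction accesses $O(\log N)$ cells per operation (CCS 2017), as many as an oblivious RAM that also hides its reads. No super-constant lower bound was known.

We show that the optimal overhead is $\Theta(\log\log N)$. We give a perfectly oblivious scheme that uses linear space and $O(1)$ words of client memory, and in which an operation writes $O(1)$ cells and reads $O(\log\log N)$ cells in expectation. We prove a matching cell-probe lower bound for cells of polylogarithmic size. It holds even with computational security, a private random oracle, $N^{1-\varepsilon}$ bits of client memory, and polylogarithmically many writes per operation.

Finally, we show that a scheme whose write addresses are chosen independently of its input needs $\Omega(\log N/\log\log N)$ reads. This is how the standard constructions choose them.
\end{abstract}

\section{Introduction}

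Encryption hides the contents of outsourced data, but it does not hide which parts of the data are being used. An \defn{oblivious RAM} (ORAM) \cite{GO96} hides this too, by turning each access into a sequence of accesses that is independent of it. The price is well understood. With a small client, a logarithmic overhead is necessary \cite{LN18,KL21} and, under cryptographic assumptions, sufficient \cite{optorama}.

In many applications the adversary never sees a read. Someone who inspects a disk on several occasions learns only which sectors have changed \cite{hive}. A file synchronization service sees uploads, while the user reads from a local copy \cite{oblivisync}. Similar threat models have been considered for secure processors \cite{flat}. A \defn{write-only ORAM} \cite{LD17,hive} is designed for such settings: it hides only the pattern of writes.

How much cheaper is this weaker guarantee? If the client can remember the location of every block, then constant overhead is possible \cite{hive}, but this takes about $N\log N$ bits for $N$ blocks. Roche, Aviv, Choi, and Mayberry \cite{detwo} asked how far the overhead can be reduced when the client has polylogarithmic memory and all blocks have the same size, and they reduced it to $O(\log N)$. In this paper we determine the answer for blocks of polylogarithmic size. It is $\Theta(\log\log N)$.

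\paragraph{Formal problem statement}
A client simulates an array with addresses $0,\dots,N-1$, whose entries are $w$-bit blocks and are initially zero. Here $w\ge\log N$, and logarithms are in base two. The operations $\op{read}(x)$ and $\op{write}(x,y)$ arrive online. The server holds at most $2^{O(w)}$ cells of $w$ bits, which are initialized in a setup stage and which the client can read and write. Between operations the client keeps $m$ bits of memory. Its randomness comes from a private read-only \defn{random string} of unlimited length, which is not counted in $m$. As in \cite{hive,detwo}, a $\op{read}$ does not modify the server.

The \defn{write pattern} of a sequence of operations lists, for each $\op{write}$, the addresses of the cells that it writes. Thus the adversary can tell where one $\op{write}$ ends and the next begins, as it can when it takes snapshots between operations. As is customary, the contents of the cells are encrypted and are left out of the model. A scheme is \defn{perfectly oblivious} if the distribution of the write pattern depends only on the number of $\op{write}$ operations. It is \defn{computationally oblivious} if, for any two sequences with the same number (at most $2N$) of $\op{write}$ operations, no polynomial-size circuit distinguishes the two write patterns with advantage more than $1/4$. This is weaker than the usual requirement of negligible advantage.

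A scheme has \defn{read cost} $t_r$ if every $\op{read}$, in every sequence, reads at most $t_r$ cells in expectation. It has \defn{write cost} $t_w$ if every sequence of $2N$ $\op{write}$ operations writes at most $2Nt_w$ cells in expectation. Its \defn{overhead} is the largest expected number of cells that an operation reads or writes.

\paragraph{Prior work in the write-only setting}
Write-only ORAM was introduced by Li and Datta \cite{LD17} and by Blass, Mayberry, Noubir, and Onarlioglu \cite{hive}. The latter scheme, HIVE, writes to uniformly random cells and records the locations of the blocks in a recursive position map. For $w=\Omega(\log^2N)$ it has read cost $O(\log N)$ and overhead $O(\log^2N)$; see \cite[Table~1]{detwo}.

The scheme DetWoORAM \cite{detwo} writes to cells in a fixed sequential order and stores its position map in a trie. For $w=\Omega(\log^2N)$ it writes two cells per operation and reads $O(\log N)$. Other work has improved the locality of reads \cite{sqoram} and adapted the primitive to hardware \cite{flat}.

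The lower bounds for ORAM \cite{GO96,LN18,PY19,KL21} rely on an adversary who watches the reads. To our knowledge, no super-constant lower bound was known for write-only ORAM.

\subsection{This paper}

We give matching upper and lower bounds on the overhead, and we identify a barrier that applies to HIVE and DetWoORAM.

\paragraph{Results on write-only ORAM}
Our first result is an exponential improvement in overhead. It needs no random oracle and no computational assumption, and it works for blocks as small as $\log N$ bits.

\begin{restatable}{theorem}{thmUB}\label{thm:UB}
For every $w\ge\log N$, there is a perfectly oblivious write-only ORAM that never errs and that uses $O(N)$ server cells and $O(w)$ bits of client memory. Every $\op{write}$ writes $O(1)$ cells, and every operation reads $O(\log\log N)$ cells in expectation.
\end{restatable}

Our lower bounds allow far more resources. Fix constants $c\ge1$ and $0<\varepsilon<1$. Call a scheme \defn{admissible} if $w\le\log^cN$, $t_w\le\log^cN$, $m\le N^{1-\varepsilon}$, and each $\op{read}$ errs with probability at most $1/20$. We place no restriction on the client's computation or on how data is encoded.

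\begin{restatable}{theorem}{thmLB}\label{thm:LB}
Every admissible, computationally oblivious write-only ORAM has read cost $\Omega(\log\log N)$.
\end{restatable}

A scheme with overhead at most $\log N$ has $t_w\le\log N$. Hence, for polylogarithmic $w$ and for client memory between $O(w)$ and $N^{1-\varepsilon}$ bits, the optimal overhead is $\Theta(\log\log N)$.

\paragraph{A barrier for input-independent writes}
Say that a scheme has \defn{input-independent writes} if the addresses written by the $i$-th $\op{write}$ are determined by $i$ and the random string. Both HIVE and DetWoORAM have this property, which makes obliviousness immediate. It also rules out a bound like that of Theorem~\ref{thm:UB}.

\begin{restatable}{theorem}{thmFixed}\label{thm:fixed}
Every admissible write-only ORAM with input-independent writes has read cost $\Omega(\log N/\log\log N)$.
\end{restatable}

In our scheme the write addresses do depend on the input once the randomness is fixed. Only their distribution is independent of it.

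\paragraph{Ideas from earlier work}
The construction uses several known ingredients. A main array that is refreshed in the background appears in \cite{detwo}. Labeling each update by a key and a counter is standard in searchable encryption \cite{cash}, and a client that does not store the counter can search for it \cite{KM23}. Binary search over the levels of a tree, on a thinned-out input, goes back to van Emde Boas \cite{veb} and Willard \cite{willard}. Summarizing dyadic windows of time in the background follows \cite{BS80,OvL81}. Keeping changing data in storage that is never overwritten is the subject of \cite{INR92}.

The lower bounds use the epochs of Fredman and Saks \cite{FS89}, which Persiano and Yeo \cite{PY19} applied to private RAMs. Our adversary counts cells shared by different intervals of time, as does that of Larsen and Nielsen \cite{LN18}, although ours sees only writes.

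\section{Technical overview}

This section describes the main ideas informally. We consider only the first $N$ writes, since a background refresh allows the scheme to start afresh after every $N$ writes.

\subsection{A warmup: Counting versions}

Suppose that the client has a secret random function $h$. It can store the $v$-th value written to address $x$ in a hash table, at location $h(x,v)$. No pair $(x,v)$ is used twice, so the adversary sees independent random locations, whatever the input is. To access $x$, the client finds the largest $v$ for which $(x,v)$ is present, using a doubling search. The search is invisible, and it costs $O(1+\log v)$ reads.

\paragraph{Why counting is not enough}
If an address is written $\sqrt N$ times, then the search costs $\Theta(\log N)$. Keeping the counter of $x$ in a fixed cell would reveal repeated writes to $x$. Keeping the counters in another write-only ORAM leads back to the usual recursion.

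\subsection{A scheme with doubly logarithmic overhead}

\paragraph{Approximate counters suffice}
If the client knew the counter up to an additive $O(\log N)$, then the search would cost $O(\log\log N)$. We split the writes into batches of $K=\Theta(\log N)$, and we select one random write from each batch as a \emph{checkpoint}. The latest checkpoint of any address is only $O(K)$ versions old in expectation. Checkpoints arrive at a fixed, slow rate, so we can spend $O(K)$ insertions on each of them.

\paragraph{Binary search over ages}
For each of the $K$ dyadic windows of time that contain a checkpoint for $x$, we insert a marker saying that $x$ occurs in the window. A binary search over the window lengths then finds the age of the latest checkpoint for $x$, up to a constant factor. A window that is about as old as it is long has been closed for long enough to be summarized in the background. Its summary gives the checkpoint itself. Neither markers nor summaries are ever modified.

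\paragraph{Removing the random function}
Since reads are hidden, the client may store its randomness on the server. We use a chained hash table in which each record holds a fresh random starting location for the \emph{next} record of its chain. Every insertion then consumes a random value that no earlier insertion has used.

\subsection{A lower bound on read cost}

We divide the past into epochs whose lengths shrink geometrically towards the present. In $L$ \emph{marked} epochs we write random bits to nested random sets $X_L\supset\dots\supset X_1$. A read of $x\in X_j$ must usually probe a cell that was last written in the $j$-th marked epoch. We want to show that finding the right epoch takes a binary search.

The later epochs write very few cells compared with $|X_j|$, so their effect can be described by a short string. A union bound over such strings, at each scale separately, shows that reads of $X_j$ and of $X_{j+1}$ behave alike until they touch a cell from the $j$-th marked epoch. Call that event a \emph{split} at $j$. If cells were never overwritten, each probe would multiply the number of splits by at most a constant, and $\Omega(\log L)$ probes would be needed.

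Overwriting is the main difficulty, since an ordinary array answers every read with one probe. Here we use obliviousness. The marked epochs are chosen at random from a larger collection. On a dummy input, very few cells are written in several marked epochs in a row. An adversary can count such cells, so they are rare on the real input too, and they can be added to the short string. For the remaining cells, the number of consecutive marked epochs serves as a bounded potential that pays for the new splits.

\section{Achieving overhead \texorpdfstring{$O(\log\log N)$}{O(log log N)}}\label{sec:ub}

In this section we prove our upper bound.

\thmUB*

We may assume that $N\ge4$ is a power of two. A \defn{record} is a string of $O(w)$ bits. It occupies a constant number of consecutive cells, so it suffices to count accesses to records.

\subsection{Hiding the insertions}

An \defn{insert-only table} supports three calls. The call $\op{put}(\kappa,y)$ stores a value $y$ under a key $\kappa$ that has not been stored before. The call $\op{get}(\kappa)$ returns the value stored under $\kappa$, or $\bot$ if there is none. The call $\op{skip}$ has no logical effect. Keys have $O(\log N)$ bits and values have $O(w)$ bits. We refer to both $\op{put}$ and $\op{skip}$ as \defn{insertions}, and we allow at most $4N$ of them.

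\begin{lemma}\label{lem:table}
An insert-only table can be implemented with $12N$ records and $O(\log N)$ bits of client memory, so that the following hold for every fixed sequence of calls.
\begin{enumerate}
\item[(a)] Every $\op{get}$ is correct and writes nothing. Every insertion writes one record, and the distribution of the sequence of written locations depends only on the number of insertions.
\item[(b)] Every call reads $O(1)$ records in expectation.
\end{enumerate}
A fresh table is prepared by writing each of its $12N$ records once, in a fixed order.
\end{lemma}

\begin{proof}
The table has $8N$ \defn{slots}, which are initially empty and are arranged in a cycle. A \defn{ticket} is an independent, uniformly random slot number. The other $4N$ records hold one ticket $\theta(b,1)$ for each \defn{bucket} $b\in\{1,\dots,4N\}$. The client keeps a function $g$ from keys to buckets, drawn from a universal family \cite{CW79}, so that two distinct keys collide with probability at most $1/(4N)$.

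The $i$-th key stored in bucket $b$ receives the tag $(b,i)$. Its record is placed in the first empty slot at or after $\theta(b,i)$. The record contains the tag, the key, the value, and a newly drawn ticket $\theta(b,i+1)$.

To look up the tag $(b,i)$, we scan from $\theta(b,i)$ until we meet either that tag or an empty slot. Slots are never vacated, so this finds the tag if it is present. The call $\op{get}(\kappa)$ looks up $(g(\kappa),1),(g(\kappa),2),\dots$ until it finds $\kappa$ or a missing tag. The call $\op{put}(\kappa,y)$ does the same, and it writes its record in the empty slot where the last scan ends. The call $\op{skip}$ draws a ticket of its own and fills the first empty slot at or after it with a blank record.

For the analysis, fix $g$ and imagine that all tickets are drawn in advance. The calls determine which ticket each insertion uses, and no ticket is used twice. Thus the written slots are distributed exactly as in linear probing with independent, uniformly random starting slots. This proves (a).

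The table is at most half full, so an insertion from an independent, uniformly random starting slot scans $O(1)$ slots in expectation \cite[Section~6.4]{knuth}. Looking up a present tag repeats the scan that inserted it. Looking up a missing tag starts from an unused ticket, which is independent of the set of occupied slots. Hence, for fixed $g$, each lookup has expected cost $O(1)$. A call with key $\kappa$ looks up at most two more tags than there are other keys in its bucket, and the expected number of such keys over the choice of $g$ is at most one. This proves (b).
\end{proof}

\subsection{The algorithm}

\paragraph{Phases, batches, and checkpoints}
We divide the $\op{write}$ operations into \defn{phases} of $N$ operations. Each phase has its own insert-only table. Let $K$ be the power of two with $\log N<K\le2\log N$. Then $K$ divides $N$, and $2^{K-1}\ge N$. We divide each phase into \defn{batches} of $K$ writes, numbered from $0$.

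The $v$-th write to $x$ within a phase has \defn{version} $v$. At the start of batch $s$, the client selects one of the $K$ positions in the batch uniformly at random. The write in that position is \defn{checkpoint} $s$, and we denote its address and version by $x_s$ and $v_s$.

Checkpoint $s$ is processed during batch $s+1$, and it is \defn{indexed} once that batch is complete. Thus, after $i$ writes of a phase, the indexed checkpoints are $0,\dots,n-1$, where
\[
n=\max\bigl(0,\lfloor i/K\rfloor-1\bigr).
\]
For $0\le k<K$, the \defn{window} $(k,q)$ is the set of integers in $[q2^k,(q+1)2^k)$. The table uses four kinds of keys:
\begin{center}
\begin{tabular}{ll}
key & value\\\hline
$(\op{Ver},x,v)$ & the block written by version $v$ of $x$\\
$(\op{Chk},s)$ & the pair $(x_s,v_s)$\\
$(\op{Seen},k,q,x)$ & the first $s$ in window $(k,q)$ with $x_s=x$\\
$(\op{Last},k,q,x)$ & the last $s$ in window $(k,q)$ with $x_s=x$
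\end{tabular}
\end{center}
Keys with $q<0$ are treated as absent.

\paragraph{Finding the latest checkpoint}
The procedure $\op{Latest}(x)$ is meant to return the largest $u<n$ with $x_u=x$, or $\bot$ if there is none. Put $q_k=\lfloor n/2^k\rfloor$. Say that \defn{test $k$ succeeds} if at least one of the keys
\[
(\op{Seen},k,q_k-1,x),\qquad(\op{Seen},k,q_k,x)
\]
is present with a value less than $n$.

If test $K-1$ fails, return $\bot$. Otherwise, use binary search to find the smallest $k$ for which test $k$ succeeds. If $k=0$, return $n-1$. If $k\ge1$, return the largest value found under the keys
\[
(\op{Last},k-1,q_{k-1}-3,x),\qquad(\op{Last},k-1,q_{k-1}-2,x).
\]

\paragraph{Indexing a checkpoint}
The write in position $k\in\{0,\dots,K-1\}$ of batch $s+1$ performs \defn{step $(s,k)$}. Note that $n=s$ at this time. The step reads the addresses that it needs from the $\op{Chk}$ keys, and it makes exactly two insertions.
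\begin{enumerate}
\item If $(\op{Seen},k,\lfloor s/2^k\rfloor,x_s)$ is absent, put it with value $s$. Otherwise, skip.
\item Let $u=s-2^k$. If $u\ge0$ and $\op{Latest}(x_u)=u$, put $(\op{Last},k,\lfloor u/2^k\rfloor,x_u)$ with value $u$. Otherwise, skip.
\end{enumerate}

\paragraph{Finding the current version}
The procedure $\op{Find}(x)$ returns the number $v$ of writes to $x$ so far in the phase. It computes $u=\op{Latest}(x)$, and it sets $\hat v=v_u$, or $\hat v=0$ if $u=\bot$. It then looks up versions $\hat v+1,\hat v+2,\hat v+4,\dots$ of $x$ until one is absent, and it finishes by binary search. Both procedures can also be run on the table of a completed phase, with $n=N/K-1$.

\paragraph{The operations}
The server holds an array $M[0..N-1]$, initially zero, and room for three tables. These belong to the previous phase, the current phase, and the next phase, and they are reused cyclically. The first table is prepared during setup.

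The operation $\op{read}(x)$ runs $\op{Find}(x)$ on the current table. If the result is some $v\ge1$, it returns the block stored under $(\op{Ver},x,v)$. Otherwise it tries the previous table in the same way, if there is one. If that also fails, it returns $M[x]$.

When $\op{write}(x,y)$ is preceded by $i$ writes in its phase, it does the following.
\begin{enumerate}
\item Set $M[i]$ to the result of $\op{read}(i)$.
\item Let $v=\op{Find}(x)+1$, and put $(\op{Ver},x,v)$ with value $y$.
\item If this write is checkpoint $s$, put $(\op{Chk},s)$ with value $(x,v)$. Otherwise, skip.
\item If $i\ge K$, perform step $(\lfloor i/K\rfloor-1,\ i\bmod K)$. Otherwise, skip twice.
\item Prepare the next $12$ records of the next phase's table.
\end{enumerate}
Each phase therefore makes exactly $4N$ insertions, and it leaves a fresh table for its successor.

\subsection{Analyzing the algorithm}

We first show that the index works.

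\begin{lemma}\label{lem:latest}
No key is put twice. The procedure $\op{Latest}$ is always correct, and it makes $O(\log K)$ calls to the table.
\end{lemma}

\begin{proof}
The bound on the number of calls is immediate. We prove the rest by induction on time, so we may assume that all earlier runs of $\op{Latest}$ and $\op{Find}$ were correct. (A run of $\op{Find}$ is correct whenever its call to $\op{Latest}$ is.)

Keys of the first three kinds are clearly put only once. Suppose that $u<u'$ lie in the same window $(k,q)$ and that $x_u=x_{u'}$. Then $u'<u+2^k$, so checkpoint $u'$ is already indexed at step $(u+2^k,k)$. That step therefore skips its second insertion. So only the last occurrence of an address in a window can be stored under the corresponding $\op{Last}$ key.

Now consider a run of $\op{Latest}(x)$. All steps $(s,k)$ with $s<n$ are complete, and any $\op{Seen}$ key put by a later step has value $n$. Hence test $k$ succeeds exactly when $x_u=x$ for some $u\ge0$ in
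\[
I_k=\bigl[(q_k-1)2^k,\ n\bigr).
\]
We have $I_0=[n-1,n)$ and $I_0\subseteq I_1\subseteq\dots\subseteq I_{K-1}$, and $I_{K-1}$ contains $[0,n)$. So the binary search is valid, and the answers $\bot$ and $n-1$ are correct when they are given.

It remains to consider the case where the first successful test is some $k\ge1$. The correct answer $u$ then lies in $I_k\setminus I_{k-1}$. Since $2q_k\ge q_{k-1}-1$, we have
\[
(q_{k-1}-3)2^{k-1}\ \le\ u\ <\ (q_{k-1}-1)2^{k-1}\ \le\ n-2^{k-1}.
\]
Thus $u$ lies in one of the two windows that the procedure consults. Also $u+2^{k-1}<n$, so step $(u+2^{k-1},k-1)$ is complete. At that step $u$ was the latest indexed checkpoint for $x$, so $u$ was stored under its $\op{Last}$ key. Any other value found is also an indexed checkpoint for $x$, and is therefore smaller than $u$.
\end{proof}

Next we show that the latest checkpoint is a good estimate of the current version.

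\begin{lemma}\label{lem:find}
In any fixed sequence of operations, each run of $\op{Find}$ makes $O(\log K)$ calls to the table in expectation.
\end{lemma}

\begin{proof}
The run makes $O(\log K+\log(2+v-\hat v))$ calls. By concavity, it suffices to prove that $\E[v-\hat v]\le3K$.

Fewer than $2K$ of the completed writes of the phase lie outside its first $n$ batches. Within those $n$ batches, let $Z$ be the number of writes to $x$ that follow the last checkpoint for $x$, or the number of all writes to $x$ if there is no such checkpoint. Then $v-\hat v\le2K+Z$.

If $Z\ge a$, then none of the last $a$ writes to $x$ in these batches is a checkpoint. Suppose that $a_s$ of these $a$ writes lie in batch $s$. The batches select their checkpoints independently, so
\[
\Pr[Z\ge a]\le\prod_s(1-a_s/K)\le e^{-a/K}.
\]
Summing over $a\ge1$ gives $\E[Z]\le K$.
\end{proof}

We can now prove the theorem.

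\begin{proof}[Proof of Theorem~\ref{thm:UB}]
We check correctness by induction on time. If $x$ was written in the current or the previous phase, then $\op{read}(x)$ is correct by Lemma~\ref{lem:latest}. Otherwise, the value of $x$ has not changed since the previous phase began. The entry $M[x]$ was refreshed during that phase, so it holds this value. In the first phase, both the value and $M[x]$ are zero.

Fix the operations and the positions of the checkpoints. The answers of the tables do not depend on their internal randomness, so the sequence of calls to each table is now fixed, and Lemma~\ref{lem:table} applies. Every $\op{write}$ writes $13$ records at predetermined locations and makes exactly four insertions. Different phases use independent tickets. By Lemma~\ref{lem:table}(a), the distribution of the write pattern depends only on the number of writes.

An operation runs $\op{Find}$ and $\op{Latest}$ a constant number of times, and it makes $O(1)$ other accesses. By Lemmas~\ref{lem:latest}, \ref{lem:find}, and~\ref{lem:table}(b), it reads $O(\log K)=O(\log\log N)$ records in expectation.

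Finally, the server holds $37N$ records. The client keeps the number of writes modulo $3N$, a bit marking the first phase, three hash functions, and the position of the current checkpoint.
\end{proof}

We remark that a large block need not be carried through the searches. Each table can be given an array that holds the blocks in the order in which they were written, and the $\op{Ver}$ keys can store positions in this array. If the server allows transfers of different sizes, then an operation on $B$-bit blocks transfers $O(B+\log N\log\log N)$ bits in expectation.

\section{Lower bounds on read cost}\label{sec:lb}

Throughout this section we fix an admissible scheme and take $N$ to be sufficiently large. We write only the values $0$ and $1$. Set
\[
\eta=\frac1{\log N},\qquad\delta=\frac1{w\log^3N},\qquad t=\lfloor40t_r\rfloor+1.
\]
We may assume that $t\le\log N$, since otherwise both lower bounds hold. A \defn{probe} is a read of a cell, and $\avg_Xf$ denotes the average of $f$ over the set $X$.

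\subsection{Epochs and blind reads}

Both proofs use integer parameters $\beta\ge\log^3N$ and $D\le\log N$. Let $n_e=\lceil N^{1-\varepsilon}\rceil\beta^e$. The parameters will satisfy $n_1+\dots+n_D<N$.

Choose $T$ uniformly from $\{N+1,\dots,2N\}$ and perform $T$ writes. The last $n_1$ of them form \defn{epoch} $1$, the $n_2$ before those form epoch $2$, and so on up to epoch $D$. A \defn{dummy write} is the operation $\op{write}(0,0)$. All writes before epoch $D$ are dummy writes. Let $W_e$ be the number of cells written in epoch $e$, and let $\Late(e)$ be the set of cells written after epoch $e$. The epochs after epoch $e$ contain at most $2n_e/\beta$ operations in total.

\begin{lemma}\label{lem:late}
If all $T$ writes are dummy writes, then $\E[W_e]\le2t_wn_e$ and $\E|\Late(e)|\le4t_wn_e/\beta$ for every $e$.
\end{lemma}

\begin{proof}
The execution is a prefix of an execution of $2N$ dummy writes, which writes at most $2Nt_w$ cells in expectation. Each of these $2N$ operations belongs to epoch $e$ with probability at most $n_e/N$ over the choice of $T$. This gives the first bound. Summing it over the later epochs gives the second.
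\end{proof}

\paragraph{Random epochs}
The \defn{past} of an epoch consists of $T$, the entire random string, all earlier operations, and any other choices made before the first operation. It determines the execution up to the start of the epoch. We say that epoch $e$ is \defn{random over $U$} if the past determines the set $U$ and, given the past, the epoch writes independent uniform bits to a uniformly random set $X\subseteq U$ of $n_e$ addresses. The operations will always be independent of the random string.

\paragraph{Advice}
An \defn{advice} for epoch $e$ consists of a state of the client, a set of at most $\delta n_e$ cells, and a content and a flag bit for each of these cells. Since $m\le n_e/\beta$, the number of possible advices is
\begin{equation}\label{eq:advice}
2^{m+O(w\delta n_e)}=2^{O(n_e/\log^3N)}.
\end{equation}
Given an advice, the \defn{blind read} of $x$ is defined as follows. Take the server memory from just before epoch $e$, and overwrite the cells listed in the advice with the listed contents. Then run $\op{read}(x)$ from the client state in the advice, for at most $t$ probes. The blind read depends only on the past, the advice, and $x$. The \defn{real read} of $x$ is the execution of $\op{read}(x)$ after all $T$ writes.

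The advice that we use will depend on the epoch itself. The next lemma permits this, because it holds for all advices at once.

\begin{lemma}\label{lem:sampling}
Let epoch $e$ be random over $U$, with address set $X$. Suppose that the past and an advice together determine a list of at most $t$ functions from $U$ to $[0,1]$. With probability at least $1-1/N$, the following hold for every advice.
\begin{enumerate}
\item[(a)] Every function $f$ on the list satisfies $|\avg_Xf-\avg_Uf|\le\eta$.
\item[(b)] The blind read of $x$ returns the bit written to $x$ in epoch $e$ for at most a $(1/2+\eta)$-fraction of the addresses $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hoeffding's inequality \cite{hoeffding}, the average of $n$ samples from $[0,1]$ differs from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2n)$. This holds both for independent samples and for samples drawn without replacement.

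Fix the past and one advice. The inequality applies to each function in (a). After also fixing $X$, it applies to (b), because the written bits are independent of the blind answers. The total failure probability is at most $2(t+1)\exp(-2n_e/\log^2N)$. Since $n_e\ge N^{1-\varepsilon}$, a union bound using \eqref{eq:advice} completes the proof.
\end{proof}

Let $A\supseteq\Late(e)$ be a set of at most $\delta n_e$ cells. The \defn{true advice} for $A$ gives the final state of the client and the final contents of the cells in $A$, and it flags the cells of $\Late(e)$. Let $H$ be the set of cells that are written in epoch $e$ and are not in $A$. With the true advice, the memory of the blind read agrees with the final memory outside $H$. Therefore:
\begin{equation}\label{eq:agree}
\text{the real and blind reads make the same probes, up to and including the first probe to $H$,}
\end{equation}
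as long as the limit of $t$ probes has not been exceeded. We say that $x$ \defn{hits} $H$ if one of the first $t$ probes of the real read of $x$ lies in $H$.

\begin{lemma}\label{lem:hits}
Let $e_1,\dots,e_\ell$ be random epochs, with address sets $X_1,\dots,X_\ell$. For each $j$, let $A_j\supseteq\Late(e_j)$ be a set of cells that may depend on the whole execution, and let $H_j$ be the set of cells written in epoch $e_j$ that are not in $A_j$. With probability at least $1/2-o(1)$, either $|A_j|>\delta n_{e_j}$ for some $j$, or
\[
\sum_{j=1}^\ell\ \avg_{x\in X_j}\one[x\text{ hits }H_j]\ \ge\ \ell/6.
\]
\end{lemma}

\begin{proof}
Fix an execution, and pick first a uniform $j$ and then a uniform $x\in X_j$. Consider the error probability and the mean number of probes of the real read of this $x$. Over the choice of the execution, these two quantities have expectations at most $1/20$ and $t_r$. By Markov's inequality, with probability at least $1/2$ they are at most $1/5$ and $4t_r$, respectively. In that case the real read errs or takes more than $t$ probes with probability at most $1/5+1/10$.

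Suppose also that Lemma~\ref{lem:sampling}(b) holds for every $e_j$, which is the case with probability $1-o(1)$, and that $|A_j|\le\delta n_{e_j}$ for every $j$. At most a $(2/\beta)$-fraction of $X_j$ is written again after epoch $e_j$. Consider an $x\in X_j$ that is not written again, whose real read is correct and takes at most $t$ probes, and that does not hit $H_j$. By \eqref{eq:agree}, the blind read with the true advice for $A_j$ returns the bit written to $x$ in epoch $e_j$. By Lemma~\ref{lem:sampling}(b), at most a $(1/2+\eta)$-fraction of $X_j$ is of this kind. So the probability of a hit is at least
\[
1-\frac3{10}-\frac2\beta-\Bigl(\frac12+\eta\Bigr)\ \ge\ \frac16.\qedhere
\]
\end{proof}

\subsection{Input-independent writes}

We begin with the simpler of the two bounds.

\thmFixed*

\begin{proof}
Take $\beta=\lceil\log^{2c+5}N\rceil$ and $D=\lfloor\varepsilon\log N/(2\log\beta)\rfloor$. Let every epoch $e$ be random over the set $U$ of all addresses, with address set $X_e$. Let $A_e=\Late(e)$, so that $H_e$ is the set of cells whose last write is in epoch $e$.

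The written addresses are the same as for dummy writes, so Lemma~\ref{lem:late} applies. By Markov's inequality, the probability that $|A_e|>\delta n_e$ for some $e$ is at most $4Dt_w/(\beta\delta)=o(1)$.

The set $H_e$ is determined by $T$ and the random string, and hence by the past of epoch $e$. We may therefore apply Lemma~\ref{lem:sampling}(a) to the function that indicates whether the blind read of $x$ probes $H_e$. For the true advice, \eqref{eq:agree} shows that this function indicates whether $x$ hits $H_e$. Together with Lemma~\ref{lem:hits}, this gives an execution in which
\[
\sum_{e=1}^D\ \avg_{x\in U}\one[x\text{ hits }H_e]\ \ge\ D\Bigl(\frac16-\eta\Bigr).
\]
The sets $H_e$ are disjoint, so each $x$ hits at most $t$ of them. Thus $t=\Omega(D)=\Omega(\log N/\log\log N)$.
\end{proof}

\subsection{The general lower bound}

We now let the write addresses depend on the input.

\thmLB*

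\paragraph{The hard sequence}
Take
\[
L=\lfloor\log^{1/3}N\rfloor,\qquad D=L^2,\qquad\beta=2^{\lceil\log^{1/4}N\rceil},\qquad r=\lceil6c\rceil+12.
\]
Then $\beta^D=N^{o(1)}$, so the epochs fit as required. Split the epochs into $L$ \defn{groups}, where group $j$ consists of the epochs $(j-1)L+1,\dots,jL$. Before the first operation, choose an epoch $\sigma_j$ uniformly from each group $j$, independently. These are the \defn{marked} epochs.

Let $X_{L+1}=\{1,\dots,N-1\}$. For $j=L,\dots,1$, epoch $\sigma_j$ is random over $X_{j+1}$, and we call its address set $X_j$. All other writes are dummy writes.

\paragraph{Runs of marked epochs}
Consider a cell $z$ at the start or end of an epoch. List the epochs in which $z$ has been written so far, beginning with the most recent. The \defn{run} of $z$ is the largest $k\le r$ such that the list has at least $k$ entries and its first $k$ entries are all marked.

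Let $B_j$ be the set of cells that are written in epoch $\sigma_j$ and that have run $r$ just before it. Put $A_j=\Late(\sigma_j)\cup B_j$, and let $H_j$ be the set of cells written in epoch $\sigma_j$ that are not in $A_j$. The next lemma is the only place where we use obliviousness.

\begin{lemma}\label{lem:oblivious}
With probability at least $3/4-o(1)$, we have $|A_j|\le\delta n_{\sigma_j}$ for all $j$.
\end{lemma}

\begin{proof}
First replace all $T$ writes by dummy writes, keeping the definitions above. The write pattern is then independent of the marked epochs.

Fix $T$ and the pattern, and consider a cell written in an epoch $e$ of group $j$. For $e$ to be $\sigma_j$ and for the cell to belong to $B_j$, both $e$ and the $r$ preceding epochs in which the cell was written must be marked. These are $r+1$ specified epochs. They are all marked with probability $L^{-(r+1)}$ if they lie in distinct groups, and with probability zero otherwise. By Lemma~\ref{lem:late},
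\[
\E\left[\frac{|B_j|}{n_{\sigma_j}}\right]\le\sum_{e\text{ in group }j}\frac{\E[W_e]}{n_e}\,L^{-(r+1)}\le\frac{2t_w}{L^r},
\qquad
\E\left[\frac{|\Late(\sigma_j)|}{n_{\sigma_j}}\right]\le\frac{4t_w}\beta.
\]
Both $L^r$ and $\beta$ are $\Omega(\log^{2c+4}N)$, whereas $Lt_w/\delta\le\log^{2c+10/3}N$. By Markov's inequality and a union bound over $j$, the conclusion fails for dummy writes with probability $o(1)$.

Once $T$ and the marked epochs are fixed, the conclusion can be tested in polynomial time from the write pattern. For every outcome of the hard sequence, obliviousness implies that the test fails with probability at most $1/4$ more than it does on $T$ dummy writes. Averaging over the outcomes proves the lemma.
\end{proof}

\paragraph{Scoring the cells}
For $1\le j\le L$ and a cell $z$, define two scores $\rho_j^-(z)$ and $\rho_j(z)$ in $\{-1,0,\dots,r\}$. If $z\in\Late(\sigma_j)$, then both scores are $-1$. Otherwise, $\rho_j^-(z)$ is the run of $z$ just before epoch $\sigma_j$, and $\rho_j(z)$ is its run just after that epoch. Also let $\rho_{L+1}(z)$ be $-1$ if $z$ is written in some epoch, and $0$ otherwise.

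The scores increase as $j$ decreases, and they increase strictly on $H_j$.

\begin{lemma}\label{lem:scores}
For every cell $z$ and every $1\le j\le L$,
\[
\rho_{j+1}(z)+\one[z\in H_j]\ \le\ \rho_j^-(z)\ \le\ \rho_j(z)-\one[z\in H_j].
\]
\end{lemma}

\begin{proof}
If $z\in\Late(\sigma_j)$, then all three scores are $-1$ and $z\notin H_j$. So assume that $z\notin\Late(\sigma_j)$, which gives $\rho_j^-(z)\ge0$.

Suppose that $z$ is written in epoch $\sigma_j$. Then $\rho_{j+1}(z)=-1$, which proves the first inequality. Also $\rho_j(z)=\min(r,\rho_j^-(z)+1)$, and $z\in H_j$ exactly when $\rho_j^-(z)<r$. This proves the second.

Suppose instead that $z$ is not written in epoch $\sigma_j$. Then $z\notin H_j$ and $\rho_j(z)=\rho_j^-(z)$. If $z$ is written in an epoch between $\sigma_{j+1}$ and $\sigma_j$ (for $j=L$, in any epoch before $\sigma_L$), then $\rho_{j+1}(z)=-1$. If it is not, then $\rho_{j+1}(z)=\rho_j^-(z)$.
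\end{proof}

\paragraph{Fixing a good execution}
Let $\alpha_s(x)$ be the cell accessed by the $s$-th probe of the real read of $x$. Let $\alpha_s^j(x)$ be the corresponding cell for the blind read with the true advice for $A_j$. If a read stops early, we pad it with probes to a fictitious cell that is never written.

The score $\rho_j^-$ is determined by the past of epoch $\sigma_j$ together with the flags of the true advice. The same rule defines a score for an arbitrary advice: a flagged cell gets $-1$, and any other cell gets its run just before epoch $\sigma_j$. We apply Lemma~\ref{lem:sampling}(a) to the $t$ functions that give the score of the $s$-th blind probe, rescaled to $[0,1]$.

The events of Lemmas~\ref{lem:sampling}, \ref{lem:hits}, and~\ref{lem:oblivious} fail with total probability at most $3/4+o(1)$. We can therefore fix an execution in which all the true advices exist,
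\begin{equation}\label{eq:manyhits}
\sum_{j=1}^L\ \avg_{x\in X_j}\one[x\text{ hits }H_j]\ \ge\ L/6,
\end{equation}
and, for all $j\le L$ and $s\le t$,
\begin{equation}\label{eq:close}
\Bigl|\avg_{x\in X_j}\rho_j^-\bigl(\alpha_s^j(x)\bigr)-\avg_{x\in X_{j+1}}\rho_j^-\bigl(\alpha_s^j(x)\bigr)\Bigr|\ \le\ (r+1)\eta.
\end{equation}
The rest of the argument is deterministic.

\paragraph{Counting splits}
Let $f_{j,s}(x)$ be $1$ if one of $\alpha_1(x),\dots,\alpha_s(x)$ lies in $H_j$, and $0$ otherwise. Define
\[
b_{j,s}=\avg_{X_j}f_{j,s}+\avg_{X_{j+1}}f_{j,s},\qquad\Phi_s=\sum_{j=1}^Lb_{j,s}.
\]
The quantity $\Phi_s$ measures how many pairs of consecutive sets have been split by the first $s$ probes. It grows by at most a constant factor with each probe.

\begin{lemma}\label{lem:growth}
For $1\le s\le t$, we have $\Phi_s+2\le(r+2)(\Phi_{s-1}+2)$.
\end{lemma}

\begin{proof}
Fix $s$. For $j\le L+1$, let $\Psi_j=\avg_{X_j}\rho_j(\alpha_s)$. For $j\le L$, let
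\[
p_j=\avg_{X_j}\one[\alpha_s\in H_j],\qquad p'_j=\avg_{X_{j+1}}\one[\alpha_s\in H_j].
\]
By \eqref{eq:agree}, we have $\alpha_s(x)=\alpha_s^j(x)$ whenever $f_{j,s-1}(x)=0$. Any two scores differ by at most $r+1$. Hence
\begin{align*}
\Psi_j-p_j
&\ge\avg_{X_j}\rho_j^-(\alpha_s)
&&\text{by Lemma~\ref{lem:scores}}\\
&\ge\avg_{X_j}\rho_j^-(\alpha_s^j)-(r+1)\avg_{X_j}f_{j,s-1}
&&\text{by \eqref{eq:agree}}\\
&\ge\avg_{X_{j+1}}\rho_j^-(\alpha_s^j)-(r+1)\Bigl(\eta+\avg_{X_j}f_{j,s-1}\Bigr)
&&\text{by \eqref{eq:close}}\\
&\ge\avg_{X_{j+1}}\rho_j^-(\alpha_s)-(r+1)(\eta+b_{j,s-1})
&&\text{by \eqref{eq:agree}}\\
&\ge\Psi_{j+1}+p'_j-(r+1)(\eta+b_{j,s-1})
&&\text{by Lemma~\ref{lem:scores}.}
\end{align*}
When we sum over $j$, the terms $\Psi_j$ telescope. Since $\Psi_1-\Psi_{L+1}\le r+1$ and $L\eta\le1$, we obtain
\[
\sum_{j=1}^L(p_j+p'_j)\ \le\ (r+1)(2+\Phi_{s-1}).
\]
Finally, $b_{j,s}\le b_{j,s-1}+p_j+p'_j$ for every $j$, and the lemma follows.
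\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
We have $\Phi_0=0$, and $\Phi_t\ge L/6$ by \eqref{eq:manyhits}. Lemma~\ref{lem:growth} gives $L/6\le2(r+2)^t$. Since $r$ is a constant,
\[
t\ \ge\ \frac{\log(L/12)}{\log(r+2)}\ =\ \Omega(\log\log N),
\]
and so $t_r=\Omega(\log\log N)$.
\end{proof}

We remark that amortizing over many reads does not help. The read cost enters the proof only in Lemma~\ref{lem:hits}, as the expected cost of reading a random address from a random $X_j$. Follow the $T$ writes by any number of independent reads of this kind. Earlier reads change only the state of the client, and Lemma~\ref{lem:sampling} covers every such state. So each of these reads has expected cost $\Omega(\log\log N)$.

\section{Open problems}

Our lower bound assumes that the cell size and the write cost are polylogarithmic. We leave open the optimal read cost when one of them is much larger, for example $2^{\sqrt{\log N}}$. A natural guess is $\Theta(\log(\log N/\log(wt_w)))$.

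Our upper bound on reads holds in expectation. Can a perfectly oblivious scheme with linear space achieve $O(\log\log N)$ overhead in the worst case?

Finally, our scheme writes $17$ records per operation, and four of them are at scattered locations. DetWoORAM writes only two blocks, and it writes them sequentially. Theorem~\ref{thm:fixed} shows that a fixed schedule is incompatible with doubly logarithmic reads, but it would be useful to know how few scattered writes suffice.

\begin{thebibliography}{99}

\bibitem{optorama}
G.~Asharov, I.~Komargodski, W.-K. Lin, K.~Nayak, E.~Peserico, and E.~Shi.
OptORAMa: Optimal oblivious RAM. In \emph{EUROCRYPT}, 2020.

\bibitem{oblivisync}
A.~J. Aviv, S.~G. Choi, T.~Mayberry, and D.~S. Roche.
ObliviSync: Practical oblivious file backup and synchronization. In \emph{NDSS}, 2017.

\bibitem{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation. \emph{Journal of Algorithms}, 1(4):301--358, 1980.

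\bibitem{hive}
E.-O. Blass, T.~Mayberry, G.~Noubir, and K.~Onarlioglu.
Toward robust hidden volumes using write-only oblivious RAM. In \emph{ACM CCS}, pages 203--214, 2014.

\bibitem{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions. \emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

\bibitem{cash}
D.~Cash, J.~Jaeger, S.~Jarecki, C.~Jutla, H.~Krawczyk, M.-C. Ro\c{s}u, and M.~Steiner.
Dynamic searchable encryption in very-large databases: Data structures and implementation. In \emph{NDSS}, 2014.

\bibitem{sqoram}
A.~Chakraborti and R.~Sion.
SqORAM: Read-optimized sequential write-only oblivious RAM. arXiv:1707.01211.

\bibitem{veb}
P.~van Emde Boas.
Preserving order in a forest in less than logarithmic time and linear space. \emph{Information Processing Letters}, 6(3):80--82, 1977.

\bibitem{FS89}
M.~L. Fredman and M.~E. Saks.
The cell probe complexity of dynamic data structures. In \emph{STOC}, pages 345--354, 1989.

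\bibitem{GO96}
O.~Goldreich and R.~Ostrovsky.
Software protection and simulation on oblivious RAMs. \emph{Journal of the ACM}, 43(3):431--473, 1996.

\bibitem{flat}
S.~K. Haider and M.~van Dijk.
Flat ORAM: A simplified write-only oblivious RAM construction for secure processors. arXiv:1611.01571.

\bibitem{hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{INR92}
S.~Irani, M.~Naor, and R.~Rubinfeld.
On the time and space complexity of computation using write-once memory, or is pen really much worse than pencil? \emph{Mathematical Systems Theory}, 25:141--159, 1992.

\bibitem{KM23}
S.~Kamara and T.~Moataz.
Design and analysis of a stateless encrypted document database. Technical report, MongoDB, 2023.

\bibitem{knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}. Addison-Wesley, second edition, 1998.

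\bibitem{KL21}
I.~Komargodski and W.-K. Lin.
A logarithmic lower bound for oblivious RAM (for all parameters). In \emph{CRYPTO}, 2021.

\bibitem{LN18}
K.~G. Larsen and J.~B. Nielsen.
Yes, there is an oblivious RAM lower bound! In \emph{CRYPTO}, 2018.

\bibitem{LD17}
L.~Li and A.~Datta.
Write-only oblivious RAM-based privacy-preserved access of outsourced data. \emph{International Journal of Information Security}, 16:23--42, 2017.

\bibitem{OvL81}
M.~H. Overmars and J.~van Leeuwen.
Worst-case optimal insertion and deletion methods for decomposable searching problems. \emph{Information Processing Letters}, 12(4):168--173, 1981.

\bibitem{PY19}
G.~Persiano and K.~Yeo.
Lower bounds for differentially private RAMs. In \emph{EUROCRYPT}, 2019.

\bibitem{detwo}
D.~S. Roche, A.~J. Aviv, S.~G. Choi, and T.~Mayberry.
Deterministic, stash-free write-only ORAM. In \emph{ACM CCS}, 2017. arXiv:1706.03827.

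\bibitem{willard}
D.~E. Willard.
Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Information Processing Letters}, 17(2):81--84, 1983.

\end{thebibliography}

\end{document}
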